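\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}_p}
\newcommand{\St}{{\mathcal P}}
\newcommand{\hq}{/\!/}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cotor}{\operatorname{Cotor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{On finite generation of the cohomology of $H$-fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the spectral sequence of a \v Cech nerve, we give an elementary proof of a theorem of Castellana, Crespo, and Scherer: if the fiber and the base of an $H$-fibration have finitely generated mod $p$ cohomology, as algebras over the Steenrod algebra, then so does the total space. Neither Lannes' theory nor localization is needed.
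\end{abstract}

\maketitle

\section*{Introduction}

How large is the mod $p$ cohomology of a highly connected cover of a finite complex? The question goes back to McGibbon and M\o ller \cite{McM}. A model answer is given by the computations of Serre \cite{Serre} and Cartan \cite{Cartan}: one class generates $H^*K(\Z,n)$ once Steenrod operations are allowed. Call an unstable algebra \emph{finitely generated} if finitely many classes generate it as an algebra over the Steenrod algebra $\A$. Castellana, Crespo, and Scherer showed that the connected covers of a finite $H$-space have finitely generated cohomology. They deduced this from the following result, \cite[Theorem~4.2]{CCS}.

\medskip
\noindent{\bf Theorem~\ref{main}.}
{\it If the fiber and the base of an $H$-fibration have finitely generated mod $p$ cohomology, then the total space does too.}
\medskip

Their proof, the only one we know of, first treats Eilenberg-Mac Lane base spaces, by means of Andr\'e-Quillen homology and Smith's analysis of the Eilenberg-Moore spectral sequence. A general base is then taken apart with the structure theorems of \cite{Dec}, which rest on Lannes' $T$-functor, the Krull filtration, and Bousfield's nullification tower.

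We use none of these. Our tools are the Milnor-Moore theory of Hopf algebras, the noetherian property of unstable modules, and one spectral sequence. The base is never taken apart, and in fact its finite generation plays no role until the last line.

\medskip
\noindent{\bf Theorem~\ref{relative}.}
{\it Let $F\to E\xrightarrow{\pi}B$ be an $H$-fibration of connected spaces, with $H^*F$ finitely generated and $H^*B$ of finite type. Then $H^*E$ is generated, as an algebra over $\A$, by $\im\pi^*$ and finitely many further classes.}
\medskip

Here is the idea. The \v Cech nerve of $\pi$ gives a spectral sequence whose successive differentials are the obstructions for a class of $H^*E$ to come from $B$. Each obstruction takes values in a finitely generated module built from $H^*F$. The nonzero differentials kill an ascending chain of submodules, so there are only finitely many of them.

The first obstruction is handled by \cite[Theorem~2.4]{CCS}, on Hopf subalgebras, for which we give a short new proof. It uses a weighted form of the length filtration of unstable algebras, familiar from Massey and Peterson \cite{MP}. Other ideas in the proof are classical as well. For contractible $E$ the spectral sequence is that of Rothenberg and Steenrod \cite{RS}, and the computation of its $E_2$-term is a change of rings of the kind known for Hopf algebroids \cite{MR}. Studying the lowest differential in a Hopf algebra is the method of Browder \cite{Browder} and Clark \cite{Clark}. Stopping a spectral sequence by a chain condition goes back to Evens \cite{Evens}. For a related finiteness theorem outside the world of $H$-spaces, see \cite{Noeth}.

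\medskip
\noindent{\bf Conventions.} Cohomology has coefficients in $\F_p$, and $\St^i$ means $Sq^i$ when $p=2$. An $H$-fibration is a fibration whose projection is an $H$-map. No associativity or commutativity is assumed. A disconnected $H$-space is understood to be group-like, that is, its translations are weak equivalences.

\section{Weights on unstable Hopf algebras}

This section contains the two finiteness statements that we need about Hopf algebras. A \emph{Hopf algebra} $K$ is here connected, graded commutative, and of finite type. Its coproduct need not be coassociative. We write $PK$ for the primitives, $QK$ for the indecomposables, $\xi$ for the $p$-th power map, and $K\hq A=K\otimes_A\F_p$. We quote three facts from Milnor and Moore \cite{MM}.

\begin{itemize}
\item[(H1)] $K$ is free over any Hopf subalgebra $A$, on any lift of a basis of $K\hq A$, \cite[4.4]{MM}. (Coassociativity is not needed: apply $K\to K\otimes K\hq A$ to a relation, and take the terms of top degree in the second factor.)
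\item[(H2)] As an algebra, $K$ is a tensor product of algebras $\F_p[x]$, $\Lambda(x)$, and $\F_p[x]/(x^{p^k})$ (Borel's theorem, \cite[7.11]{MM}). The generators can be chosen homogeneous for any additional grading.
\item[(H3)] $K$ is primitively generated if and only if its dual algebra is associative and commutative, with $\xi=0$ in positive degrees, \cite[4.20]{MM}. The property therefore passes to Hopf subalgebras. Such a $K$ is the restricted enveloping algebra of $PK$, and $P(K/(N))=PK/N$ for any graded subspace $N\subset PK$ closed under $\xi$, \cite[6.11]{MM}.
\end{itemize}

Our one substantial input on the Steenrod algebra is that \emph{submodules of finitely generated unstable modules are finitely generated}, \cite[Appendice~B]{LZ}, \cite[Theorem~1.8.1]{Sch}. It has the following well-known consequence.

\begin{lemma}\label{tensor}
A tensor product of two finitely generated unstable modules is finitely generated.
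\end{lemma}

\begin{proof}
It suffices to treat the products $F(m)\otimes F(n)$ of free modules. We induct on $m+n$, the case $mn=0$ being trivial. The kernel of $F(n)\to\Sigma F(n-1)$ consists of the elements $\St_0x$, where $\St_0x$ is $Sq^{|x|}x$, $\St^{|x|/2}x$, or $\beta\St^{(|x|-1)/2}x$, \cite[\S1.7]{Sch}. So the kernel of
$$F(m)\otimes F(n)\longrightarrow\bigl(\Sigma F(m-1)\otimes F(n)\bigr)\oplus\bigl(F(m)\otimes\Sigma F(n-1)\bigr)$$
is spanned by the elements $\St_0x\otimes\St_0y$. Such an element is a Bockstein if $p$, $|x|$, and $|y|$ are all odd, and equals $\St_0(x\otimes y)$ otherwise. The kernel thus contributes no generators. The image is finitely generated by induction and the noetherian property.
\end{proof}

\begin{definition}
Let $K$ be an unstable Hopf algebra generated, as an algebra over $\A$, in degrees $\le n$. The elements of \emph{weight} $\le m$ form the span $W_mK$ of the products
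$$\theta_1x_1\cdots\theta_kx_k,\qquad \theta_j\in\A,\quad 0<|x_j|\le n,\quad \textstyle\sum|x_j|\le m.$$
\end{definition}

By the Cartan formula, $W_mK$ is a submodule and the filtration is compatible with the product and the coproduct. By Lemma~\ref{tensor}, each $W_mK$ is a finitely generated module. The Hopf algebra $\gr K$ is generated in weights $\le n$. Its key feature is that \emph{$\xi$ vanishes on $\gr K$ in positive degrees}. Indeed, a nonzero power $x^p$ is a Steenrod operation on $x$, so its weight is at most that of $x$.

\begin{proposition}\label{sub}
An unstable Hopf subalgebra $A$ of a finitely generated unstable Hopf algebra $K$ is finitely generated.
\end{proposition}

\begin{proof}
With the induced filtration, $\gr A$ is a Hopf subalgebra of $\gr K$. By (H2), the quotient $\gr K\hq\gr A$ is a free commutative algebra modulo $p$-th powers. Since $p$-th powers vanish in $\gr K$, the projection onto this quotient has a multiplicative section. By (H1), $\gr A$ is then a tensor factor of the algebra $\gr K$, so $Q\gr A\to Q\gr K$ is injective. Thus $\gr A$ is generated in weights $\le n$, and the algebra $A$ is generated by the finitely generated module $A\cap W_nK$.
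\end{proof}

In a bigraded object we write $T^s$ for the \emph{column} $T^{s,*}$. Signs and parities refer to the total degree.

\begin{proposition}\label{cotor}
Let $C$ be a finitely generated unstable Hopf algebra which is coassociative and cocommutative. Let $T=\Cotor_C(\F_p,\F_p)$ and $L=PT$.
\begin{enumerate}
\item The Hopf algebra $T$ is primitively generated, and $L^s=0$ unless $s$ has the form $p^k$ or $2p^k$. For $s\ge2$, the column $L^s$ lies in even degrees and $\xi\colon L^s\to L^{ps}$ is bijective.
\item Each column $T^s$ is a finitely generated unstable module.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $T=\Ext_{C^*}(\F_p,\F_p)$, and its product and coproduct depend only on the commutative algebra $C^*$. By (H2), $T$ is a tensor product of Hopf algebras
$$\Ext_{\F_p[x]}=\Lambda(u),\qquad \Ext_{\Lambda(x)}=\F_p[u],\qquad \Ext_{\F_p[x]/(x^q)}=\Lambda(u)\otimes\F_p[w]\quad(q>2).$$
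Here $u$ and $w$ have bidegrees $(1,|x|)$ and $(2,q|x|)$, and are primitive for degree reasons. The exterior generators and the iterated $p$-th powers of the polynomial generators form a basis of $L$. The assertions can be read off from this basis.

(2) Let $G=\gr C$. By (H3), the dual $G^*$ is generated by $PG^*=(QG)^*$, which lies in weights $\le n$. Fix a power $q>n$ of $p$. The $q$-th power of a primitive is primitive, hence zero. So all elements of positive degree in $G^*$ have zero $q$-th power, and the generators in (H2) have weight $\le n$ and height $\le q$. By the list above, $\Cotor^s_G(\F_p,\F_p)$ lies in weights $\le sqn$.

Now the cobar complex of $G$ is the associated graded of that of $C$. A cocycle in $C^{\otimes s}$ of weight $>sqn$ is therefore cohomologous to one of lower weight. So $T^s$ is a subquotient of the module of elements of weight $\le sqn$ in $C^{\otimes s}$, which is finitely generated by Lemma~\ref{tensor}.
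\end{proof}

\section{The descent spectral sequence of an $H$-fibration}

In this section and the next, $F\xrightarrow{i}E\xrightarrow{\pi}B$ is an $H$-fibration of connected spaces with $H^*F$ and $H^*B$ of finite type. By the Serre spectral sequence, $H^*E$ is of finite type too. Our aim is to set up the spectral sequence and to compute its $E_2$-term away from column zero.

We may assume that $\pi$ is a fibration of Kan complexes, that the units are strict, and that $\pi$ is strictly multiplicative. Indeed, the multiplication of $B$ splits the restriction $\map_*(E\times E,B)\to\map_*(E\vee E,B)$. The homotopy making $\pi$ an $H$-map can therefore be taken relative to $E\vee E$, and we lift it to deform the multiplication of $E$.

The \v Cech nerve $X_s=E\times_B\cdots\times_BE$, with $s+1$ factors, is then a simplicial $H$-space. Its realization is equivalent to $B$, because the nerve of a surjection of sets is equivalent to its target. Write $v_0,\dots,v_s\colon X_s\to E$ for the projections, and $A^\bullet=H^*X_\bullet$. The skeletal filtration gives a natural first quadrant spectral sequence, \cite[\S5]{Segal},
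$$E_2=H(A^\bullet)\ \Longrightarrow\ H^*B,\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t-r+1}.$$
By the Eilenberg-Zilber and K\"unneth theorems, this construction takes products to tensor products from $E_2$ on. It is thus a spectral sequence of Hopf algebras. The Steenrod algebra acts on the exact couple, hence on each column, and commutes with the differentials up to sign. The action on $E_2$ comes from that on $A^\bullet$, so it is compatible with the product and coproduct, and the later pages inherit this. Column zero gives a chain of unstable Hopf subalgebras
$$H^*E=Z_1\supset Z_2\supset Z_3\supset\cdots,\qquad Z_r=E_r^0,\qquad \textstyle\bigcap_rZ_r=\im\pi^*.$$

\begin{proposition}\label{E2}
Let $Z=Z_2$ and $C=H^*F\hq\im i^*$.
\begin{enumerate}
\item The map $i^*$ induces an injection $H^*E\hq Z\to H^*F$.
\item The Hopf algebra $C$ is coassociative and cocommutative, and there is an $\A$-linear isomorphism of Hopf algebras $E_2\hq Z\cong\Cotor_C(\F_p,\F_p)$.
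\end{enumerate}
\end{proposition}

\begin{proof}
The shearing map $(e,f_1,\dots,f_s)\mapsto(e,ef_1,\dots,ef_s)$ from $E\times F^s$ to $X_s$ is a map over $E$, and it is the identity on the fiber. So it is a weak equivalence, and
\begin{equation}\label{shear}
A^s\cong A^0\otimes(H^*F)^{\otimes s},\qquad A^s\cong A^1\otimes_{A^0}\cdots\otimes_{A^0}A^1.
\end{equation}
The second isomorphism is induced by the $s$ consecutive edges. It follows by induction, on shearing the last coordinate in $X_s=X_{s-1}\times_EX_1$.

All the $v_j^*$ agree on $Z$, which is thus a constant Hopf subalgebra of $A^\bullet$. Put $\bar A^\bullet=A^\bullet\hq Z$. By (H1), both $A^\bullet$ and $E_2$ are free over $Z$. Choosing cocycles for a basis gives a $Z$-linear quasi-isomorphism $E_2\to A^\bullet$. Its cone is an acyclic complex of free modules, so it stays acyclic after applying $-\otimes_Z\F_p$, by induction on the internal degree. Hence
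$$H(\bar A^\bullet)=E_2\hq Z,\qquad\text{and in particular}\qquad H^0(\bar A^\bullet)=\F_p.$$

(1) Let $\delta\colon E\to X_1$ be the diagonal and $j\colon F\to X_1$ the map $f\mapsto(*,f)$. Since $v_1j=i$ and $v_0j$ is constant, $i^*$ factors through $\bar A^0$. Suppose that $\bar A^0\to H^*F$ has a nonzero kernel, and take an element $z\neq0$ of least degree in it. Then $z$ is primitive, and so is $w=v_1^*z-v_0^*z\in\bar A^1$. The shearing map is the product of $\delta$ and $j$. So the isomorphism $\bar A^1\cong\bar A^0\otimes H^*F$ sends $w$ to $\delta^*w\otimes1+1\otimes j^*w=0$. Thus $z\in H^0(\bar A^\bullet)=\F_p$, which is absurd.

(2) The projections $v_j$ define a map of cosimplicial Hopf algebras
$$R^\bullet=(\bar A^0)^{\otimes(\bullet+1)}\longrightarrow\bar A^\bullet.$$
By \eqref{shear}, both sides are free over $\bar A^0$, acting through $v_0$. Modulo the augmentation ideal of $\bar A^0$, the map is $(i^*)^{\otimes s}$, which is injective by (1). So the map itself is injective, and $\bar A^\bullet$ is free over $R^\bullet$ by (H1).

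Put $C^\bullet=\bar A^\bullet\hq R^\bullet$, and let $R_t^\bullet$ be the part of $R^\bullet$ of internal degree $t$. The ideals $R^\bullet_{\ge t}\bar A^\bullet$ filter $\bar A^\bullet$ with quotients $R_t^\bullet\otimes C^\bullet$. The augmentation of $\bar A^0$ contracts $R^\bullet$ onto $\F_p$, so these quotients are acyclic for $t>0$. Hence $H(\bar A^\bullet)\cong H(C^\bullet)$.

Finally, \eqref{shear} shows that $C^0=\F_p$, that $C^1=C$, and that the consecutive edges give isomorphisms $C^s\cong C^{\otimes s}$. So $C^\bullet$ is the cobar construction for the coassociative coproduct $d^1\colon C\to C\otimes C$. This coface is a map of Hopf algebras for the original coproduct of $C$. By the Eckmann-Hilton argument, the two coproducts agree and are cocommutative.
\end{proof}

\begin{example}
Let $p$ be odd and take $K(\Z,2)\to S^3\langle3\rangle\to S^3$. The total space has cohomology $\F_p[a]\otimes\Lambda(b)$, where $|a|=2p$, $|b|=2p+1$, and $i^*a=\iota^p$. So $C=\F_p[\iota]/(\iota^p)$ and $E_2=\Lambda(b)\otimes\Lambda(u)\otimes\F_p[w]$. The differential $d_2b=w$ leaves $\Lambda(u)=H^*S^3$. The class $b$ neither comes from the base nor is seen on the fiber. Classes of this kind are the difficulty in the theorem, and here $b$ is detected in $\Cotor_C$.
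\end{example}

\section{Following the differentials}

We now show that every differential behaves like the one in the example. This is a matter of pure algebra.

For a first quadrant bigraded Hopf algebra $D$, put $T(D)=D\hq D^0$ and $L(D)=PT(D)$. Column zero is also a quotient of $D$, so the coproduct induces a natural map $D\to D^0\otimes T(D)$. This is a map of free $D^0$-modules which is the identity modulo the augmentation ideal, hence an isomorphism. It follows that $T$ preserves injections, and that a nonzero primitive in a positive column has nonzero image in $L(D)$.

\begin{definition}
We call $D$ \emph{$r$-regular} if $T(D)$ is primitively generated, $L(D)^s$ lies in even degrees for $s\ge2$, and $\xi$ is injective on $L(D)^s$ for $s\ge r$.
\end{definition}

By (H3), this property passes to bigraded Hopf subalgebras.

\begin{lemma}\label{page}
Let $D$ be $r$-regular, with $r\ge2$. Let $d$ be a differential of bidegree $(r,1-r)$ which is a derivation and a coderivation, and let $D'$ be the quotient of $D$ by the ideal generated by the boundaries.
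\begin{enumerate}
\item The map $H(D)\to D'$ is injective, and both Hopf algebras are $r$-regular.
\item The map $L(D)\to L(D')$ is onto. Its kernel lies in columns $\ge r$, and is nonzero if $d\ne0$.
\item The differential induces an injection $Q(D^0\hq H(D)^0)\to T(D)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $d\neq0$, and choose a bihomogeneous $x$ of least total degree with $y=dx\ne0$. Then $x$ is indecomposable and $y$ is primitive. The image $\bar y\in L(D)$ is nonzero and lies in a column $\ge r$. So $y$ is even and not nilpotent, and $x$ is odd. Since $QT(D)$ is a quotient of $L(D)$, the odd indecomposable $x$ lies in column $0$ or $1$. Thus $y$ lies in column $r$ or $r+1$.

By (H1), $D$ is free over $\F_p[y]$, so we have an exact sequence of complexes
$$0\longrightarrow D\xrightarrow{\ y\ }D\longrightarrow D/(y)\longrightarrow0.$$
For any cycle $a$ of $D$, the connecting map sends $[xa]$ to $[a]$. Therefore
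\begin{equation}\label{split}
H(D/(y))=H(D)\oplus x\,H(D).
\end{equation}

We claim that the differential Hopf algebra $D/(y)$ is again $r$-regular. By (H3), $L(D/(y))$ is the quotient of $L(D)$ by the span of the elements $\xi^k\bar y$, so only the injectivity of $\xi$ needs checking. Suppose that $u$ lies in a column $s\ge r$ and that $\xi u=\xi^k\bar y$. Since $ps\ge2r>r+1$, we must have $k\ge1$. Then $u=\xi^{k-1}\bar y$, which proves the claim.

We can now repeat the process, obtaining $y_1=dx_1$, $y_2=dx_2,\dots$, each nonzero modulo its predecessors. As $D$ has finite type, the quotients stabilize in each degree, and their limit is $D'$. Statement (2) follows, and so does (1), by \eqref{split}.

Equation \eqref{split} also shows that $H(D)$ and the $x_j$ generate the algebra $D'$. Since $(D')^0=D^0$, those $x_j$ which lie in column zero span $Q(D^0\hq H(D)^0)$. The map $D^0\to T(D)^r$ induced by $d$ kills cycles and decomposables. It sends these $x_j$ to elements $\bar y_j$ which are linearly independent, each being nonzero modulo its predecessors. This proves (3).
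\end{proof}

\begin{proposition}\label{finite}
Suppose that $H^*F$ is finitely generated. Then $Z_r\hq Z_{r+1}$ is finitely generated for all $r\ge1$, and $d_r=0$ for all large $r$.
\end{proposition}

\begin{proof}
The algebra $Z_1\hq Z_2$ is finitely generated by Propositions~\ref{E2}(1) and~\ref{sub}. The quotient $C$ of $H^*F$ is finitely generated, so Proposition~\ref{cotor} describes $T=T(E_2)$ and $L=L(E_2)$. In particular $E_2$ is $2$-regular.

By Lemma~\ref{page}(1) and induction, $E_r$ is $r$-regular and $T(E_{r+1})$ embeds in the quotient $T(E_r')$ of $T(E_r)$. All these maps respect the Steenrod action. Hence $T(E_r)^r$ is a subquotient of the finitely generated module $T^r$. By Lemma~\ref{page}(3), the module $Q(Z_r\hq Z_{r+1})$ is finitely generated.

For the second assertion, define $0=N_2\subset N_3\subset\dots\subset L$ inductively, together with embeddings $L(E_r)\subset L/N_r$, by letting $N_{r+1}/N_r$ be the kernel of $L(E_r)\to L(E_r')$. Each $N_r$ is closed under $\xi$ and $\A$. By Lemma~\ref{page}(2), $N_{r+1}/N_r$ lies in columns $\ge r$, and it is nonzero if $d_r\ne0$. Let $N=\bigcup_rN_r$, and for $s\in\{2,p\}$ consider the ascending chain
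$$M_k=\{u\in L^s\mid\xi^ku\in N\},\qquad k\ge0.$$
These are $\A$-submodules of $L^s$, because $\xi\St^iu=\St^{pi}\xi u$ and the Bockstein vanishes on the evenly graded module $L^s$. Since $L^s$ is finitely generated, the chain is stationary.

By Proposition~\ref{cotor}(1), every column of $N$ is of the form $\xi^kM_k$ for one of these values of $s$, or is zero. So there is an $m\geq2$ such that $N$ is generated under $\xi$ by its columns $<m$. These columns are contained in $N_m$. Thus $N_m=N$, and $d_r=0$ for $r\ge m$.
\end{proof}

\section{Total spaces and connected covers}

For connected spaces the work is done. After recording the result, we remove the connectivity assumption and turn to connected covers.

\begin{theorem}\label{relative}
Let $F\to E\xrightarrow{\pi}B$ be an $H$-fibration of connected spaces, with $H^*F$ finitely generated and $H^*B$ of finite type. Then $H^*E$ is generated, as an algebra over $\A$, by $\im\pi^*$ and finitely many further classes. In particular, $H^*E$ is finitely generated if $H^*B$ is.
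\end{theorem}

\begin{proof}
By Proposition~\ref{finite}, the chain $H^*E=Z_1\supset Z_2\supset\cdots$ reaches $\im\pi^*$ in finitely many steps. Each $Z_r$ is generated by $Z_{r+1}$ and lifts of finitely many generators of $Z_r\hq Z_{r+1}$.
\end{proof}

The next lemma serves only to deal with disconnected fibers and with homotopy groups that need not be finitely generated.

\begin{lemma}\label{groups}
Let $\Pi$ be an abelian group on which multiplication by $p$ has finite kernel and cokernel.
\begin{enumerate}
\item The algebra $H^*K(\Pi,m)$ is finitely generated for $m\ge1$.
\item Let $\tilde B\to B$ be a connected covering of an $H$-space, with group $\Pi$. If $H^*B$ is finitely generated, then so is $H^*\tilde B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\Z/p)^b\subset\Pi$ be the kernel of $p$. As $\Ext(-,\Z^b)$ is right exact, the extension $\Z^b\xrightarrow{p}\Z^b\to(\Z/p)^b$ is the restriction of an abelian extension $\Z^b\to\Pi'\to\Pi$. Then $\Pi'$ has no $p$-torsion and $\Pi'/p$ is finite. Choose $\Z^a\to\Pi'$ inducing an isomorphism mod $p$. This map is injective with uniquely $p$-divisible cokernel, so $K(\Z^a,m)\to K(\Pi',m)$ is a mod $p$ equivalence.

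(1) The algebras $H^*K(\Z,m)$ are finitely generated, \cite{Serre}, \cite{Cartan}. Apply Theorem~\ref{relative} to $K(\Pi',m)\to K(\Pi,m)\to K(\Z^b,m+1)$.

(2) Let $B'$ be the homotopy pull-back of $B\to K(\Pi,1)\leftarrow K(\Pi',1)$. We have $H$-fibrations of connected spaces
$$(S^1)^b\to B'\to B\qquad\text{and}\qquad\tilde B\to B'\to K(\Pi',1).$$
The first shows that $H^*B'$ is finitely generated. Lift the $a$ chosen elements of $\Pi'$ to loops in $B'$, and multiply them with the inclusion of $\tilde B$. The resulting map $\tilde B\times(S^1)^a\to B'$ covers $(S^1)^a\to K(\Pi',1)$. It is a mod $p$ equivalence by comparison of Serre spectral sequences, whose coefficients are untwisted. So $H^*\tilde B$ is a quotient of $H^*B'$.
\end{proof}

\begin{theorem}\label{main}
Let $F\to E\to B$ be an $H$-fibration. If $H^*F$ and $H^*B$ are finitely generated as algebras over $\A$, then so is $H^*E$.
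\end{theorem}

\begin{proof}
The hypothesis in degree zero says that $F$ and $B$ have finitely many components. Then $E$ has finitely many too, all equivalent to one another. We may thus assume that $E$ and $B$ are connected. Lift the projection to the finite covering $\tilde B\to B$ defined by the image of $\pi_1E$. This gives an $H$-fibration $F_0\to E\to\tilde B$, where $F_0$ is the component of the unit in $F$. The algebra $H^*F_0$ is a quotient of $H^*F$, and $H^*\tilde B$ is finitely generated by Lemma~\ref{groups}(2). Theorem~\ref{relative} applies.
\end{proof}

\begin{corollary}
Let $X$ be an $H$-space with finitely generated cohomology, for instance with finite mod $p$ cohomology. Then $H^*X\langle n\rangle$ is finitely generated for every~$n$.
\end{corollary}

\begin{proof}
We induct on $n$, starting from the component $X\langle0\rangle$ of the unit. The group $\Pi=\pi_nX=H_n(X\langle n-1\rangle;\Z)$ satisfies the hypothesis of Lemma~\ref{groups}, by the universal coefficient theorem. For $n=1$, use part (2) of that lemma. For $n\ge2$, use part (1) and apply Theorem~\ref{relative} to $K(\Pi,n-1)\to X\langle n\rangle\to X\langle n-1\rangle$.
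\end{proof}

\end{document}
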